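\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tI}{\tilde I}
\newcommand{\tJ}{\tilde J}
\newcommand{\tK}{\tilde K}
\newcommand{\calM}{\mathcal M}
\newcommand{\Mass}{\mathsf M}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\begin{document}

\begin{center}
{\LARGE Stable de Sitter vacua from compact gaugings\\[2mm] in N=2, D=5 supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{center}{\bf Abstract}\end{center}
{\small We construct stable de Sitter vacua of $5D$ $N=2$ supergravity with the compact gauge group $U(1)\times U(1)_R$. A non-compact gauging, present in the earlier examples, is therefore not needed. The cosmological constant can be made arbitrarily small while all physical scalars keep a finite mass. We also prove that vector multiplets alone never give a stable de Sitter vacuum, for any scalar manifold and any gauge group, including those that gauge $SU(2)_R$. For theories with $n$ vector multiplets and $m$ pairs of tensor multiplets in the standard couplings this leads to a complete answer. Stable de Sitter vacua can occur if and only if $m\geq1$. They can occur with a compact gauge group if and only if also $n\geq1$, and they always require R-symmetry gauging.}

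\section{Introduction}

The observed acceleration of the universe \cite{Cosmo} makes it important to know which supersymmetric theories admit a stable vacuum of positive energy. With eight or more supercharges such vacua are scarce, since the whole potential is dictated by the gauging. The first examples, in $4D$ $N=2$ supergravity, are due to Fr\'e, Trigiante and Van Proeyen \cite{FTV}. In five dimensions, G\"unaydin and Zagermann found de Sitter extrema by gauging $SO(1,1)\times U(1)_R$ in a model with tensor multiplets \cite{GZvac}. Cosemans and Smet \cite{CS} generalized these extrema and showed that they are stable.

The authors of \cite{CS} suggested that three ingredients are essential: tensor multiplets, R-symmetry gauging and a non-compact gauge group. They proved that $U(1)_R$ gauging without tensors always gives a tachyon, and left two questions open. Can $SU(2)_R$ gauging without tensors give a stable de Sitter vacuum? Can a compact gauging with tensors do so?

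Later, \"Ogetbil surveyed the symmetric scalar manifolds and reported more stable vacua, using $SO(1,1)$ gaugings of the very special or of the quaternionic manifold \cite{Oget}. Cribiori and Montella \cite{CM} examined the known $5D$ vacua in the light of the weak gravity arguments of \cite{WGC}. The de Sitter vacua found in $5D$ $N=4$ supergravity are unstable \cite{DK}. In other dimensions, there are stable vacua in $4D$ models with one vector and one hypermultiplet, where the vacuum energy is bounded below by the gravitino mass \cite{CSS}, and in the $SO(3,1)$ gauging of half-maximal $7D$ supergravity \cite{DFM}. To our knowledge, both questions above have remained open, and every known stable de Sitter vacuum in $5D$ uses a non-compact gauging.

In this paper we answer the first question negatively and the second positively. Our examples also improve on the spectrum of \cite{CS}, which always contains a scalar of squared mass $4H^2$, with $H$ the Hubble rate. In our models $H$ can be sent to zero, on a fixed scalar manifold, with all physical scalars remaining massive. We achieve this by finding a Minkowski vacuum with broken supersymmetry and no flat directions, and then changing one coupling. That strategy is familiar from $N=1$ supergravity (see e.g.\ \cite{KLVW}), and a similar passage through Minkowski space occurs in \cite{DFM}.

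Section 2 fixes the class of theories. Section 3 contains the no-go theorems. In section 4 we present the compact gauging, which is our main result. Section 5 solves in closed form a model with only one pair of tensor multiplets, and section 6 adds hypermultiplets. The resulting classification is collected in section 7. Two technical steps are given in the appendices.

\section{Gauged supergravity with vector and tensor multiplets}

\subsection{The scalar manifold}

We use the theories of \cite{GST,Gauged} in the conventions of \cite{CS}. There are $n$ vector multiplets and $2m$ real tensor multiplets. The vectors carry an index $I=0,\ldots,n$, the tensors an index $M=1,\ldots,2m$, and $\tI=(I,M)$. The scalar manifold $\calM$ is the hypersurface
\begin{equation}
N(h)=C_{\tI\tJ\tK}h^{\tI}h^{\tJ}h^{\tK}\equiv C(h,h,h)=1\,.
\end{equation}
As in \cite{CS,GZvac} we take $C_{IJM}=C_{MNP}=0$ throughout. We write $h_{\tI}=C_{\tI\tJ\tK}h^{\tJ}h^{\tK}$, and denote the Hessian of $N$ by $N_{\tI\tJ}$ and its inverse by $N^{\tI\tJ}$. The scalar metric, the vector metric and the inverse of the latter are
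\begin{equation}\label{metrics}
g=-\tfrac12N_{\tI\tJ}\,\rmd h^{\tI}\rmd h^{\tJ}\,,\qquad
a_{\tI\tJ}=-\tfrac13N_{\tI\tJ}+3h_{\tI}h_{\tJ}\,,\qquad
a^{\tI\tJ}=-3N^{\tI\tJ}+\tfrac32h^{\tI}h^{\tJ}\,.
\end{equation}
We only consider points where $g$, or equivalently $a$, is positive definite. There the bilinear form $C(h,\cdot,\cdot)$ has signature $(+,-,\ldots,-)$, so every ambient vector $X$ obeys
\begin{equation}\label{revCS}
C(h,X,X)\leq C(h,h,X)^2\,.
\end{equation}

The frame $h^{\tI}_x=-\sqrt{3/2}\,\partial_xh^{\tI}$ identifies tangent vectors of $\calM$ with ambient vectors $x$ satisfying $C(h,h,x)=0$. The scalar product is then $x\cdot y=a(x,y)=-2C(h,x,y)$. The restriction of $C$ to tangent vectors is the tensor $T_{xyz}$.

\subsection{The potential}

We set the gauge coupling and the gravitational coupling to one. The potential is $P=P^{(R)}+P^{(T)}$, with
\begin{align}
P^{(R)}&=\sum_{A=1}^3\left(2|v_A|^2-4\mu_A^2\right),\qquad \mu_A=P^A_Ih^I\,,\qquad v_{Ax}=P^A_Ih^I_x\,,\label{PR}\\
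P^{(T)}&=-\tfrac38\,C_{IMN}\,h^I\,(\Omega^{MP}h_P)(\Omega^{NQ}h_Q)\,.\label{PT}
\end{align}
Here $\Omega$ is constant, antisymmetric and invertible, and the tensors transform with the matrices $\Lambda^M_{IN}=\frac{2}{\sqrt6}\Omega^{MP}C_{IPN}$. Up to normalization, the Fayet--Iliopoulos constants $P^A_I$ define a homomorphism from the gauge algebra to $su(2)_R$. Its image is zero, $u(1)_R$ or all of $su(2)_R$.

For $U(1)_R$ gauging we have $P^A_I=V_I\delta^{A}_3$. Using $h^I_xh^{Jx}=a^{IJ}-h^Ih^J$ and (\ref{metrics}), the potential becomes
\begin{equation}\label{PU1}
P^{(R)}=-6N^{IJ}V_IV_J-3(V_Ih^I)^2\,.
\end{equation}

We will need (\ref{PT}) for a pair of tensors charged only under $A^0_\mu$. Let $u=h^0$. The pair can be rotated or boosted, and contributes as follows:
\begin{equation}\label{pairs}
\begin{array}{lll}
U(1):& N\supset-u|z|^2\,,\quad z\in\mathbb R^2\,,\qquad& P^{(T)}\supset\kappa u^3|z|^2\,,\\[1mm]
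SO(1,1):\quad& N\supset u(\xi_1^2-\xi_2^2)\,,& P^{(T)}\supset\kappa u^3(\xi_1^2-\xi_2^2)\,.
\end{array}
\end{equation}
In both cases $\kappa=(\Omega^{12})^2/18$ is a free positive parameter, proportional to the squared charge of the pair.

A de Sitter vacuum is a critical point with $P=6H^2>0$. The squared scalar masses are the eigenvalues of $\Mass^x{}_y=g^{xz}P_{;zy}$. As in \cite{FTV,CS}, we call the vacuum \emph{stable} if they are all positive, apart from the Goldstone bosons of broken gauge symmetries.

\section{Gaugings without stable de Sitter vacua}

\subsection{Vector multiplets alone lead to tachyons}\label{vec}

\subsection*{Theorem}
\emph{Let $m=0$. For any polynomial $N$ and any gauge group, the mass matrix at a de Sitter critical point has an eigenvalue less than or equal to $-\frac{14}{9}P$.}

\medskip
The $U(1)_R$ case, and the $SU(2)_R$ case at points where $SU(2)$ is unbroken, were treated in \cite{CS}. What is new is the case of broken $SU(2)$ and the extension to gauge groups that are not reductive. Like the $4D$ no-go theorems \cite{Cremmer,GLS}, the proof starts from the scalar partners of the goldstini. Here one further direction has to be included.

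Define symmetric matrices $(T_A)_{xy}=T_{xyz}v_A^z$. In appendix \ref{appA} we show that at a critical point
\begin{gather}
\sum_A\left(T_Av_A-\mu_Av_A\right)=0\,,\label{crit}\\
\tfrac38\,\Mass=\sum_A\left[4T_A^2+2\mu_AT_A-2v_Av_A^{\rm T}-\mu_A^2-\tfrac12|v_A|^2\right].\label{mass}
\end{gather}
Without R-symmetry gauging $P$ vanishes. For $U(1)_R$ there is a single vector $v$, which is nonzero when $P>0$. Equations (\ref{crit}) and (\ref{mass}) then give $\Mass v=-\frac{10}{3}Pv$, the result of \cite{CS}. From now on we gauge $SU(2)_R$.

The ambient space is the gauge algebra itself. In appendix \ref{appB} we prove that it can be split as $\mathcal V\oplus\mathcal W$, where $\mathcal V$ consists of an $su(2)$ subalgebra and the singlets of this subalgebra, in such a way that
\begin{equation}\label{split}
h\in\mathcal V\,,\qquad C(\mathcal W,\mathcal V,\mathcal V)=0\,.
\end{equation}
Moreover, the linear forms $P^A(X)=P^A_IX^I$ vanish on $\mathcal W$ and on the singlets. It follows that $\mathcal W$ is orthogonal to $\mathcal V$, that $v_A\in\mathcal V$, and that the $T_A$ preserve the tangent vectors in $\mathcal V$. We can therefore work inside $\mathcal V$.

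Let $E_A$ be the basis of $su(2)$ dual to the $P^A$. Invariance under $SU(2)$ forces
\begin{equation}\label{NV}
N(X)=c(X)-u(X)\sum_AP^A(X)^2\,,
\end{equation}
where the cubic $c$ and the linear form $u$ depend only on the singlet part of $X$. We rotate so that $\mu_1=\mu_2=0$. Then $E_1$ and $E_2$ are tangent, and $a(E_A,X)=\frac23u(h)P^A(X)$ for $A=1,2$. In particular $u(h)>0$. Define a number $\alpha>0$ and a tangent vector $\tau$ by
\begin{equation}
\alpha=\frac{3}{2u(h)}\,,\qquad \tau\cdot x=-\frac{u(x)}{2u(h)}\,.
\end{equation}
The vectors $v_1$ and $v_2$ are orthogonal to each other, to $v_3$ and to $\tau$. For $A=1,2$, and for $x$ orthogonal to $v_1$ and $v_2$, equation (\ref{NV}) gives
\begin{equation}\label{T12}
v_A=\alpha E_A\,,\qquad|v_A|^2=\alpha\,,\qquad T_Av_A=\alpha\tau\,,\qquad T_Ax=(\tau\cdot x)v_A\,.
\end{equation}

\paragraph{Unbroken $SU(2)$.} If also $\mu_3=0$, then $v_A=\alpha E_A$ and $T_Av_B=\alpha\tau\,\delta_{AB}$ for all $A,B$. Equation (\ref{crit}) says that $\tau=0$. Hence $P=6\alpha$ and $\Mass v_A=-\frac{28}{3}\alpha v_A=-\frac{14}9Pv_A$.

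\paragraph{Broken $SU(2)$.} If $\mu_3\neq0$, a common rescaling of the $P^A$, which only rescales the potential, sets $\mu_3=1$. Write $v=v_3$, $T=T_3$, $\beta=|v|^2$ and $\sigma=v\cdot\tau$. From (\ref{NV}),
\begin{equation}
\alpha\,C(E_3,X,Y)=-\frac{u(X)P^3(Y)+u(Y)P^3(X)}{2u(h)}\,.
\end{equation}
We evaluate this identity on $(h,h)$, on $(h,x)$ and on $(v,x)$, with $x$ tangent. The first two choices determine $E_3$, and the third gives a relation for $T$:
\begin{equation}\label{E3}
\alpha E_3=v-2\tau-h\,,\qquad T(v-2\tau)=\beta\tau+(\sigma-\tfrac12)v\,.
\end{equation}
The conditions $P^3(E_3)=1$ and $u(E_3)=0$ now read
\begin{equation}\label{two}
\alpha=\beta-1-2\sigma\,,\qquad 4|\tau|^2=1+2\sigma\,.
\end{equation}
Combining (\ref{crit}), (\ref{T12}) and (\ref{E3}), we find that $T$ preserves the span of $v$ and $\tau$:
\begin{equation}\label{Tplane}
Tv=v-2\alpha\tau\,,\qquad T\tau=\left(\tfrac34-\tfrac12\sigma\right)v-\left(\alpha+\tfrac12\beta\right)\tau\,.
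\end{equation}
Since $T$ is symmetric, $\tau\cdot Tv=v\cdot T\tau$. Together with (\ref{two}) this leaves one free parameter:
\begin{equation}
\sigma=\frac{5\beta-2}{4(\beta+2)}\,,\qquad|\tau|^2=\frac{7\beta+2}{8(\beta+2)}\,,\qquad
\alpha=q(2\beta+1)\,,\qquad q\equiv\frac{\beta-2}{2(\beta+2)}\,.
\end{equation}
Positivity of $\alpha$ requires $\beta>2$. The potential is $P=4\alpha+2\beta-4=12q(\beta+1)$. The vectors $v$ and $\tau$ are independent, because
\begin{equation}
\beta|\tau|^2-\sigma^2=\frac{14\beta^3+7\beta^2+28\beta-4}{16(\beta+2)^2}>0\,.
\end{equation}

By (\ref{T12}) and (\ref{Tplane}), the mass matrix preserves the plane that they span, and acts on it as
\begin{equation}
\tfrac38\Mass=4T^2+2T-2vv^{\rm T}+8\alpha\,\tau\tau^{\rm T}-\left(1+\alpha+\tfrac12\beta\right).
\end{equation}
In the basis $(v,\tau)$, which is not orthonormal, this is
\begin{equation}
\tfrac38\Mass=\frac{q}{\beta+2}\begin{pmatrix}-9(\beta^2+6\beta+4)&-\frac32(\beta^2+18\beta+20)\\[1mm]
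6(\beta-2)(2\beta+1)(2\beta+3)&9(\beta-1)(\beta+2)(2\beta+1)\end{pmatrix}.
\end{equation}
We obtain
\begin{equation}
\det\left[\tfrac38\left(\Mass+\tfrac{14}{9}P\right)\right]=-\frac{q^2}{(\beta+2)^2}\left(14\beta^4+903\beta^3+2702\beta^2+3048\beta+992\right)<0\,.
\end{equation}
One of the two eigenvalues therefore lies below $-\frac{14}9P$, and the theorem is proved.

\subsection*{Example}
Take $N=u^3-\frac32u\sum_{A=1}^3(h^A)^2$, with $SU(2)_R$ gauged by the vectors $A^A_\mu$. The point $u=1$, $h^A=0$ has $\tau=0$ and is a de Sitter critical point. All three scalars have squared mass $-\frac{14}9P$, so the constant in the theorem cannot be improved.

\subsection{Tensors need R-symmetry gauging}\label{noR}

Suppose that $P=P^{(T)}$. Since $h_M=2C_{MNI}h^Nh^I$, equation (\ref{PT}) is a polynomial of degree three in the $h^I$ and of degree two in the $h^M$. At a critical point $\rmd P=\lambda\,\rmd N$ in the ambient space. Let $N_T$ be the part of $N$ that is quadratic in the $h^M$. Contracting with $h$ and with $Z=(0,h^M)$ gives
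\begin{equation}
5P=3\lambda\,,\qquad 2P=2\lambda N_T\,.
\end{equation}
If $P\neq0$, then $N_T=\frac35$. This gives $C(h,Z,Z)=\frac13N_T=\frac15$ and $C(h,h,Z)=\frac23N_T=\frac25$, in contradiction with (\ref{revCS}). Without R-symmetry gauging there are thus no de Sitter critical points at all.

\subsection{Compact gaugings need a vector multiplet}\label{noV}

Let $n=0$, so that $N=c_0u^3-u\,G_{MN}h^Mh^N$, and let the gauge group be $U(1)$. We choose the sign of $u$ so that $u>0$. The matrix $G$ is invertible because $N_{\tI\tJ}$ is. The generator $\Lambda\propto\Omega^{-1}G$ is then invertible too, so the tensors split into charged pairs, with $G$ a multiple of the identity on each pair. A negative multiple would give $C(h,\cdot,\cdot)$ two positive directions. Hence $G>0$, and $N=1$ forces $c_0>0$. After rescaling,
\begin{equation}
N=u^3-u\sum_j|z_j|^2\,.
\end{equation}
Along any ray in the space of the $z_j$, equations (\ref{PU1}) and (\ref{pairs}) give
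\begin{equation}
P=u^2\left[\bar\kappa(u^3-1)-\frac{12V_0^2u^3}{4u^3-1}\right],\qquad u\geq1\,,
\end{equation}
where $\bar\kappa>0$ is a weighted average of the $\kappa_j$. At the origin $P\leq0$. Away from the origin $u$ is a coordinate on the ray, and the bracket increases with $u$. So $P>0$ implies $\partial_uP>0$, and again there is no de Sitter critical point.

\section{Stable de Sitter vacua from a compact gauging}\label{compact}

We now take any $n\geq1$ and $m\geq1$. The vector coordinates are $h^I=(u,y,\chi)$ with $\chi\in\mathbb R^{n-1}$, and the tensor coordinates are $z_1,\ldots,z_m\in\mathbb R^2$. The polynomial is
\begin{equation}\label{model}
N=c(u,y)-y|\chi|^2-u\sum_{j=1}^m|z_j|^2\,,\qquad c=\tfrac18\left(u^3+57u^2y-57uy^2+15y^3\right).
\end{equation}
The vector $A^0_\mu$ gauges a $U(1)$ that rotates $z_1$ with charge one and the other $z_j$ with charge two. Thus $\kappa_1=\kappa$ and $\kappa_j=4\kappa$ for $j\geq2$. The vector $A^1_\mu$ gauges $U(1)_R$, with $V_Ih^I=y$. The remaining vectors are spectators, and the gauge group is $U(1)\times U(1)_R$.

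\subsection*{Theorem}
\emph{For $\kappa=1+\epsilon$, with $\epsilon>0$ sufficiently small, this theory has a stable de Sitter vacuum with $P=\epsilon+O(\epsilon^2)$. As $\epsilon\to0$, the squared masses of all physical scalars tend to positive limits.}

\medskip
Write $z_1=r(\cos\theta,\sin\theta)$ and solve the constraint for $r$:
\begin{equation}
ur^2=c-1-y|\chi|^2-u\sum_{j\geq2}|z_j|^2\,.
\end{equation}
We will work near the circle
\begin{equation}\label{point}
u=y=r=1\,,\qquad\chi=0\,,\qquad z_j=0\quad(j\geq2)\,.
\end{equation}
On this circle $c=2$, $c_u=\frac{15}2$ and $c_y=-\frac32$. The second derivatives of $c$ are
\begin{equation}
c_{uu}=\tfrac14(3u+57y)\,,\qquad c_{uy}=\tfrac{57}{4}(u-y)\,,\qquad c_{yy}=\tfrac14(45y-57u)\,.
\end{equation}

We first check the kinetic terms. Put $u=1+s$ and $y=1+t$. At (\ref{point}) we have $\rmd r=\frac14(13\,\rmd s-3\,\rmd t)$, together with $N_{uu}=15$, $N_{uy}=0$, $N_{yy}=-3$ and $N_{ur}=N_{rr}=-2$. Equation (\ref{metrics}) gives
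\begin{equation}\label{g0}
g=\tfrac1{16}\left(153\,\rmd s^2-102\,\rmd s\,\rmd t+33\,\rmd t^2\right)+\rmd\theta^2+|\rmd\chi|^2+\sum_{j\geq2}|\rmd z_j|^2\,.
\end{equation}
This is positive definite, since $153\cdot33-51^2=2448$.

For the potential we need $N^{yy}$. Eliminating the $z_j$, then $\chi$ and then $u$ from the Hessian by Schur complements, we find $N^{yy}=-1/D$, where
\begin{equation}
D=-c_{yy}-\frac{2|\chi|^2}{y}+\frac{c_{uy}^2}{F}\,,\qquad F=c_{uu}+\frac{2(c-1-y|\chi|^2)}{u^2}\,.
\end{equation}
By (\ref{PU1}) and (\ref{pairs}), the exact potential is
\begin{equation}\label{Pcompact}
P=\kappa u^2\left(c-1-y|\chi|^2\right)+3\kappa u^3\sum_{j\geq2}|z_j|^2+\frac6D-3y^2\,.
\end{equation}
At (\ref{point}) we have $F=17$ and $D=3$. To second order,
\begin{align}
u^2\left(c-1-y|\chi|^2\right)&=1+\tfrac{19}2s-\tfrac32t+\tfrac{47}2s^2-3st-\tfrac32t^2-|\chi|^2\,,\nonumber\\
D&=3+\tfrac34(19s-15t)+\tfrac{3249}{272}(s-t)^2-2|\chi|^2\,,\nonumber\\
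6/D&=2-\tfrac12(19s-15t)+\tfrac18(19s-15t)^2-\tfrac{1083}{136}(s-t)^2+\tfrac43|\chi|^2\,,\nonumber\\
-3y^2&=-3-6t-3t^2\,.
\end{align}
For $\kappa=1$ the constant and linear terms in (\ref{Pcompact}) cancel, leaving
\begin{equation}\label{P2}
P=\tfrac3{68}\left(1375s^2-1322st+355t^2\right)+\tfrac13|\chi|^2+3\sum_{j\geq2}|z_j|^2+\ldots
\end{equation}
The quadratic form is positive definite, because $1375\cdot355-661^2=51204$. So (\ref{point}) is a Minkowski vacuum, and its only flat direction is the gauge orbit $\theta$. From (\ref{g0}) and (\ref{P2}), the other squared masses are
\begin{equation}\label{spectrum}
\frac{2689\pm\sqrt{3748849}}{289}\approx16.0\ \text{and}\ 2.6\,,\qquad\frac23\ \ (n-1\text{ times})\,,\qquad6\ \ (2m-2\text{ times})\,.
\end{equation}

Now let $\kappa=1+\epsilon$. The potential is a smooth function of $\kappa$ and of the scalars other than $\theta$, and its Hessian in these scalars is nondegenerate at $\epsilon=0$. By the implicit function theorem the critical point persists, and moves by $O(\epsilon)$. The metrics stay positive definite, and the masses (\ref{spectrum}) change by $O(\epsilon)$. Since $\partial P/\partial\kappa=u^2(c-1)=1$ at (\ref{point}), the vacuum energy is $\epsilon+O(\epsilon^2)$. This proves the theorem.

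\subsection*{Comments}
\begin{itemize}
\item {\bf The other bosons.} The phase $\theta$ is absorbed by $A^0_\mu$, and $U(1)_R$ is unbroken. In unitary gauge the vectors and tensors do not mix with the scalars at quadratic order. Their energy density is positive, because $a$ and $g$ are positive definite and the Chern--Simons type terms do not contribute to the stress tensor.

\item {\bf Separation of scales.} Since $H^2=\epsilon/6+O(\epsilon^2)$, every squared scalar mass in units of $H^2$ grows like $1/\epsilon$. The gravitino mass, which is proportional to $y$, and the gauge couplings have finite nonzero limits. The argument of \cite{CM,WGC} concerns vacua where $H$ is at least of the order of the gravitino gauge coupling in Planck units, so it does not apply here.

\item {\bf The coefficients are not special.} They were chosen to put the Minkowski vacuum at a rational point with $c_{uy}=0$. For fixed small $\epsilon>0$, the implicit function theorem shows that the stable de Sitter vacuum survives any sufficiently small change of $c(u,y)$.

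\item {\bf The role of the geometry.} For $n=m=1$ the multiplets and the gauge group are those of the $SO(2)\times U(1)_R$ model of \cite{GZvac}. That model has a symmetric scalar manifold and only anti-de Sitter and Minkowski vacua. The difference lies entirely in the cubic $c$.
\end{itemize}

\section{Stable de Sitter vacua without vector multiplets}\label{minimal}

The remaining case is $n=0$, where section \ref{noV} requires a non-compact group. We start with $m=1$ and take
\begin{equation}
N=u\left(\xi_1^2-\xi_2^2\right)-u^3\,,\qquad u>0\,,\quad\xi_1>0\,.
\end{equation}
The graviphoton, which is the only vector, gauges a one-parameter group that acts as $SO(1,1)$ on the tensors and as $U(1)_R$ on the supersymmetry parameters. We choose $V_Ih^I=u$.

With $w=u^3$, the constraint is solved by $(\xi_1,\xi_2)=\sqrt{(1+w)/u}\,(\cosh\theta,\sinh\theta)$. The metric is
\begin{equation}
g=\frac{3(1+4w)}{4(1+w)}\,\frac{\rmd u^2}{u^2}+(1+w)\,\rmd\theta^2\,.
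\end{equation}
It is positive definite and complete, so $\calM$ is one of the surfaces classified in \cite{CDL}. We have $N^{uu}=-u^2/(2+8w)$, and hence
\begin{equation}\label{Pmin}
P=u^2\left[\kappa(1+w)-\frac{12w}{1+4w}\right]
=u^2\left[\frac43\,\frac{(1-2w)^2}{1+4w}+\left(\kappa-\frac43\right)(1+w)\right].
\end{equation}
For $\kappa=\frac43$ the potential is a perfect square, with a Minkowski minimum at $w=\frac12$.

For general $\kappa$,
\begin{equation}
u\,\partial_uP=u^2(2+5w)\left[\kappa-K(w)\right],\qquad K(w)=\frac{12w(5+8w)}{(2+5w)(1+4w)^2}\,,
\end{equation}
and
\begin{equation}
\frac{K'}{K}=-\frac{2p(w)}{w(2+5w)(5+8w)(1+4w)}\,,\qquad p(w)=80w^3+80w^2+4w-5\,.
\end{equation}
The critical points are the solutions of $K(w)=\kappa$. The field $\theta$ is a Goldstone boson. The vacuum energy and the squared mass of the one physical scalar are
\begin{equation}
P=\frac{36u^2w(1-4w^2)}{(2+5w)(1+4w)^2}\,,\qquad
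\Mass^u{}_u=\frac{96u^2w(1+w)\,p(w)}{(2+5w)(1+4w)^4}\,.
\end{equation}
The polynomial $p$ has a single positive root $w_*$, which lies between $\frac15$ and $\frac14$. Both quantities are positive precisely for $w_*<w<\frac12$. The model therefore has a stable de Sitter vacuum if and only if
\begin{equation}
\tfrac43<\kappa<K(w_*)\approx1.63\,.
\end{equation}
For instance, $\kappa=\frac{21}{13}$ gives $w=\frac14$ and $\Mass^u{}_u=\frac52P$. As $\kappa$ decreases to $\frac43$, the vacuum energy goes to zero and the squared mass tends to $\frac{16}3\,2^{-2/3}$.

\subsection*{Comments}
\begin{itemize}
\item {\bf More multiplets.} Add $-u|\chi|^2-u\sum_{j\geq2}|z_j|^2$ to $N$, with $\chi\in\mathbb R^n$ belonging to spectator vector multiplets and the $z_j$ to rotated tensor pairs. On $N=1$ the expression for $N^{uu}$ is unchanged. The potential (\ref{Pmin}) only acquires the positive terms
\begin{equation}
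\kappa u^3|\chi|^2+\sum_{j\geq2}(\kappa+\kappa_j)u^3|z_j|^2\,.
\end{equation}
The metric at $\chi=z_j=0$ gains the positive block $u(|\rmd\chi|^2+\sum_j|\rmd z_j|^2)$. The stable vacuum thus exists for all $n\geq0$ and $m\geq1$.

\item {\bf Global shape.} The potential tends to zero as $u\to0$, so the de Sitter vacuum is a local minimum only. It is separated from this region by a maximum at the second solution of $K(w)=\kappa$, whose height stays finite as $H\to0$.
\end{itemize}

\section{Compact gaugings with hypers}

The vacua of section \ref{compact} survive the addition of any number $n_H$ of hypermultiplets. As in \cite{CS}, we place the hyperscalars at a fixed point of the gauged isometries. With hypers, the $P^A_I$ in (\ref{PR}) are the moment maps of the Killing vectors $K_I$, and the potential has the extra term $\frac34|h^IK_I|^2$ \cite{Gauged}.

Take the quaternionic manifold $USp(2n_H,2)/(USp(2n_H)\times USp(2))$, with normal coordinates $q^X$ around its origin. Let $A^1_\mu$ gauge a $U(1)\subset USp(2)$, normalized so that the moment map at the origin has unit length. Let $A^0_\mu$ act on the hypers through a $U(1)\subset USp(2n_H)$ under which they all have charge $Q$. The gauge group is still $U(1)\times U(1)$.

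Both Killing vectors vanish at the origin, and so does $P^A_0$. The potential at $q=0$ is therefore (\ref{Pcompact}). The reflection $q\to-q$ is an isometry that commutes with the gauging, so $P$ is even in $q$. The vacuum of section \ref{compact} is then still a critical point, and its mass matrix is block diagonal.

The gradient of a moment map is linear in its Killing vector, so $P^A_0=O(Q|q|^2)$. For large $Q$, the terms of $P$ that are quadratic in $q$ are consequently
\begin{equation}
\left[\tfrac34Q^2u^2+O(Q)\right]|q|^2\,,
\end{equation}
uniformly for small $\epsilon$. For a sufficiently large integer $Q$, independent of $\epsilon$, all hyperscalars have positive squared masses that stay finite as $H\to0$.

\section{Summary}

We have determined for which numbers of vector and tensor multiplets $5D$ $N=2$ supergravity can have a stable de Sitter vacuum. For theories without hypers and with $C_{IJM}=C_{MNP}=0$, the result is:
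\begin{center}
\begin{tabular}{l|l|l}
&compact gauge group&arbitrary gauge group\\\hline
$m=0$, any $n$&no (section \ref{vec})&no (section \ref{vec})\\
$m\geq1$, $n=0$&no (section \ref{noV})&yes (section \ref{minimal})\\
$m\geq1$, $n\geq1$&yes (section \ref{compact})&yes (sections \ref{compact} and \ref{minimal})
\end{tabular}
\end{center}
R-symmetry gauging is needed in every case (section \ref{noR}). Of the three ingredients proposed in \cite{CS}, tensors and R-symmetry gauging are therefore necessary in this class, while non-compactness is not. In each positive entry of the table, the cosmological constant can be made arbitrarily small with all physical scalars remaining massive. The compact examples also admit any number of hypers.

These are statements about local stability in classical two-derivative supergravity, where the ratio of the gauge couplings is a continuous parameter. We have not computed tunnelling rates, and we do not know whether the models have a string theory origin. It would also be interesting to extend the classification to charged hypermultiplets and to couplings with $C_{IJM}\neq0$.

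\appendix
\section{The mass matrix of the R-symmetry potential}\label{appA}

We use the following identities of very special geometry \cite{GST}, in the form given in the appendix of \cite{CS}. With $k=\sqrt{2/3}$,
\begin{equation}
h^I_{,x}=-kh^I_x\,,\qquad h^I_{x;y}=-k\left(h^Ig_{xy}+T_{xyz}h^{Iz}\right),\qquad
T_{xyz;u}=\tfrac{3k}{2}\left[g_{(xy}g_{z)u}-2T_{(xy}{}^wT_{z)uw}\right].
\end{equation}
Consider one term of (\ref{PR}) and drop the index $A$, so that $T$ denotes the matrix $T_{xyz}v^z$. Then $\mu_{,x}=-kv_x$ and $v_{x;y}=-k(\mu g+T)_{xy}$, which gives
\begin{equation}
\left(2|v|^2-4\mu^2\right)_{,x}=4k\,(\mu v-Tv)_x\,.
\end{equation}
Summing over $A$ yields (\ref{crit}). Differentiating once more,
\begin{align}
(\mu v_x)_{;y}&=-k\left(vv^{\rm T}+\mu^2g+\mu T\right)_{xy}\,,\nonumber\\
(Tv)_{x;y}&=k\left(\tfrac12|v|^2g+vv^{\rm T}-4T^2-2\mu T\right)_{xy}-k\,T_{xyz}(Tv)^z\,.
\end{align}
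Therefore
\begin{equation}
\tfrac38\left(2|v|^2-4\mu^2\right)_{;xy}=\left[4T^2+\mu T-2vv^{\rm T}-\left(\mu^2+\tfrac12|v|^2\right)g\right]_{xy}+T_{xyz}(Tv)^z\,.
\end{equation}
After summing over $A$, equation (\ref{crit}) turns the last term into $\sum_A\mu_AT_A$. This is (\ref{mass}).

\section{Splitting the gauge algebra}\label{appB}

Here we prove (\ref{split}). Let $\mathfrak k$ be the $(n+1)$-dimensional gauge algebra, with the spectator vectors counted as central elements. The polynomial $N$ is invariant under the adjoint action, and the $P^A$ define a surjective homomorphism $\pi:\mathfrak k\to su(2)$. Fix a point $h$ at which $a$ is positive definite.

If $[X,h]=0$, then $\exp(t\ad X)$ fixes $h$ and preserves $N$. It therefore preserves $a$, and $\ad X$ is antisymmetric. In particular this holds for $X=h$, so the group $\exp(t\ad h)$ is fully reducible. By a theorem of Mostow \cite{Mostow}, a fully reducible group of automorphisms of a real Lie algebra leaves some Levi subalgebra invariant. Let $\mathfrak l$ be such a subalgebra, and let $\mathfrak r$ be the radical of $\mathfrak k$.

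The image $\pi(\mathfrak r)$ is a solvable ideal of $su(2)$, so it vanishes. Hence $\mathfrak l=\mathfrak s\oplus\mathfrak l'$, where $\mathfrak s$ is a simple ideal of $\mathfrak l$ mapped isomorphically onto $su(2)$, and $\ker\pi=\mathfrak l'\oplus\mathfrak r$. As a representation of $\mathfrak s$,
\begin{equation}
\ker\pi=\mathfrak z\oplus\mathcal W\,,\qquad\mathcal W=[\mathfrak s,\ker\pi]=[\mathfrak s,\mathfrak r]\,,
\end{equation}
where $\mathfrak z$ consists of the singlets. We set $\mathcal V=\mathfrak s\oplus\mathfrak z$, and note that $[\mathcal V,\mathcal W]\subset\mathcal W$.

The connected group $\exp(t\ad h)$ preserves each simple ideal of $\mathfrak l$. So $\ad h$ is a derivation of $\mathfrak s$, and agrees there with $\ad Y$ for some $Y\in\mathfrak s$. Then $h-Y$ is a singlet, which shows that $h\in\mathcal V$.

Next, $\mathcal W\subset[\mathfrak k,\mathfrak r]$ lies in the nilradical, so $\ad W$ is nilpotent for every $W\in\mathcal W$. If $[W,h]=0$, then $\ad W$ is also antisymmetric, and must vanish. Such a $W$ is a singlet, so $W=0$. It follows that $\ad X$ is invertible on $\mathcal W$ for $X=h$, and hence for all $X\in\mathcal V$ near $h$.

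Finally, gauge invariance of $N$ gives $C([W,X],X,X)=0$. Since $[W,X]$ runs over all of $\mathcal W$, we have $C(\mathcal W,X,X)=0$ for $X$ in an open subset of $\mathcal V$. Polarizing in $X$ gives $C(\mathcal W,\mathcal V,\mathcal V)=0$.

\end{document}
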